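\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ze}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\overline{\mathbb{P}}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}


\title[Fronts in a reactive exclusion process]{Front propagation in a one-dimensional reactive exclusion process with two mobile species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reaction $X+Y\to 2X$ for hard-core particles on the integer lattice. The $X$ and $Y$ particles jump at rates $D_X$ and $D_Y$, and a $Y$ particle next to an $X$ particle is converted at rate $\lambda$, which may be infinite. The $Y$ particles start from a product Bernoulli law on the positive half-line. For all $D_X>0$, $D_Y\ge0$ and $\lambda\in(0,\infty]$ we prove that the front has a positive speed and non-degenerate Gaussian fluctuations, and that the configuration seen from the front converges to an invariant measure. This confirms the behavior found in simulations, and extends a theorem of Jara, Moreno and Ram\'{\i}rez for static $Y$ particles. When the $X$ particles start with a positive density, we also show that a slowdown up to time $t$ has probability $e^{-\Theta(\sqrt t)}$. The proofs combine regeneration times with a martingale which bounds the depletion ahead of the front.
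\end{abstract}

\maketitle

\section{Introduction}

The reaction $X+Y\to2X$ is a basic microscopic model for the invasion of an unstable phase, as in combustion or in the spread of an infection. Most rigorous results concern particles which move as independent random walks, with jump rates $D_X$ and $D_Y$. For $D_Y=0$, Comets, Quastel and Ram\'{\i}rez \cite{cqr1,cqr2} proved a central limit theorem for the one-dimensional front. For $D_X=D_Y$, Kesten and Sidoravicius \cite{ks1,ks2} proved linear growth and a shape theorem, and B\'erard and Ram\'{\i}rez \cite{br2} proved a central limit theorem in dimension one. The paper \cite{br2} also covers $D_X>D_Y$ under a modified infection rule. Unequal positive rates are harder, because the reaction then changes the motion of the particles and there is no monotonicity. In that case linear growth was established by Dauvergne and Sly \cite{ds}. For an infection carried by a stationary zero-range process, linear upper and lower bounds are due to Baldasso and Teixeira \cite{bt}.

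The version of the model with hard-core exclusion was simulated by Mai, Sokolov, Kuzovkov and Blumen \cite{mskb} and, with a finite reaction rate, by Kumar and Tripathy \cite{kt}. These works find a front of constant velocity when $D_X>0$, and a growth of order $\sqrt t$ when $D_X=0$. Jara, Moreno and Ram\'{\i}rez \cite{jmr} proved a law of large numbers, a central limit theorem and convergence as seen from the front, in the case where the $Y$ particles are static and the reaction rate equals $D_X$. We know of no such limit theorem for the exclusion model with $D_Y>0$, even when $D_X=D_Y$.

In this paper we treat the exclusion model for all values of its parameters. A configuration is an element $\eta\in\{X,Y,\emptyset\}^{\ze}$ which has a rightmost $X$ particle, at a site $r$ called the \emph{front}, and no $Y$ particle to the left of $r$. Each $X$ particle jumps to each empty neighboring site at rate $D_X$, and each $Y$ particle does so at rate $D_Y$. A $Y$ particle at $r+1$ becomes an $X$ particle at rate $\lambda$. For $\lambda<\infty$ the generator is
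\begin{align*}
\mathcal Lf(\eta)={}&D_X\sum_{x\le r}1\big((\eta(x),\eta(x+1))\ne(X,Y)\big)\big(f(\eta^{x,x+1})-f(\eta)\big)\\
&+D_Y\sum_{x>r}\big(f(\eta^{x,x+1})-f(\eta)\big)
+\lambda\,1(\eta(r+1)=Y)\big(f(\eta^+)-f(\eta)\big).
\end{align*}
Here $\eta^{x,x+1}$ is $\eta$ with the contents of $x$ and $x+1$ exchanged, and $\eta^+$ is $\eta$ with an $X$ at $r+1$. We also allow $\lambda=\infty$, which means that the conversion takes place on contact.

Fix $0<\rho<1$. An initial condition is \emph{admissible} if it is deterministic on $(-\infty,0]$, with at least one $X$ particle there, and if each site $x\ge1$ independently holds a $Y$ particle with probability $\rho$ and is empty otherwise. We write $r_t$ for the front at time $t$, $R_t:=\sup_{s\le t}r_s$, and $p_t$ for the number of conversions up to time $t$.

\begin{theorem}\label{th1}
Let $D_X>0$, $D_Y\ge0$ and $0<\lambda\le\infty$. There are $v\in(0,\infty)$ and a positive definite $2\times2$ matrix $\Sigma$, depending only on $D_X,D_Y,\lambda,\rho$, such that the following holds for every admissible initial condition.
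\begin{itemize}
\item[(i)] Almost surely,
$$\lim_{t\to\infty}\frac{r_t}t=v\qquad\text{and}\qquad\lim_{t\to\infty}\frac{p_t}t=\rho v.$$
\item[(ii)] As $\epsilon\to0$, the process
$$\epsilon^{1/2}\big(r_{t/\epsilon}-vt/\epsilon,\ p_{t/\epsilon}-\rho vt/\epsilon\big),\qquad t\ge0,$$
converges in law in the Skorokhod space to a planar Brownian motion with covariance $\Sigma$.
\end{itemize}
Both statements remain true with $R_t$ in place of $r_t$.
\end{theorem}

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, the law of the configuration seen from $r_t$ converges weakly to a measure $\mu_\infty$ which is the same for all admissible initial conditions. This measure is invariant for the process seen from the front, and it is the only invariant mixture of admissible initial conditions seen from their fronts. The law of the configuration seen from $R_t$ also converges, to a limit which does not depend on the initial condition.
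\end{theorem}

The model of \cite{jmr} is the case $D_X=\lambda=1$, $D_Y=0$, with $R_t$ as the front. The next result gives the order of the slowdown probabilities, and shows that the condition $D_X>0$ cannot be removed. Call an admissible initial condition \emph{dense} if $r_0=0$ and
$$\liminf_{L\to\infty}L^{-1}\#\{x\in[-L,0]:\eta_0(x)=X\}>0 .$$

\begin{theorem}\label{th3}
\begin{itemize}
\item[(i)] Under the assumptions of Theorem \ref{th1}, for a dense initial condition and $0<u<v$, there are $c,C\in(0,\infty)$ such that for all large $t$,
$$e^{-C\sqrt t}\le\PP[r_t\le ut]\le e^{-c\sqrt t}.$$
\item[(ii)] If $D_X=0$, then $\limsup_{t\to\infty}r_t/\sqrt t<\infty$ a.s. for every admissible initial condition.
\end{itemize}
\end{theorem}

Some density assumption is needed in (i): if $D_Y=0$, a single $X$ particle stays in $(-\infty,0]$ and converts nothing up to time $t$ with probability of order $t^{-1/2}$. Subexponential slowdowns were found in \cite{br1} for independent walks with $D_Y=0$. Part (ii) concerns a diffusion-limited aggregation model, for which results of this kind are known \cite{cs,ks3}. We include it because our estimates give it in a few lines.

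The main difficulty when $D_Y>0$ is that the front does not advance into an untouched medium. Holes which it has already met can diffuse ahead of it and build a depleted zone. We reveal the content of a site only when it is next to the front. The unrevealed contents form a Young diagram whose area grows at mean rate exactly $D_Y$, whatever the front does. Hence the total area of the depleted zones met by time $t$ is $O(t)$. On the other hand, recently created $X$ particles cross a zone of width $L$ and area of order $L^2$ in time $o(L^2)$. Together these two facts give a positive speed, with no comparison to a stationary process.

Several tools come from earlier work. Regeneration times for reaction fronts were introduced in \cite{cqr1,cqr2}, following \cite{k,sz}. Our condition on the future, that no old particle or hole ever interferes with the front, adapts the one in the last section of \cite{jmr}. The need for a condition on the past when the $Y$ particles move was recognized in \cite{br2}. Stirring paths were used to build renewal structures for random walks on the exclusion process in \cite{asv,hs}, and a progressive revealing of particles is central to \cite{ds}.

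Section \ref{sec:reg} constructs the process and the regeneration times. In section \ref{sec:proofs} we deduce Theorems \ref{th1} and \ref{th2} from tail estimates, which are proved in section \ref{sec:est}. The positivity of $\Sigma$ is shown in section \ref{sec:nondeg}, and Theorem \ref{th3} in section \ref{sec:slow}.

\section{Exploration process and regeneration times}\label{sec:reg}

From now on $a:=D_X$ and $b:=D_Y$, and $a>0$ except in subsection \ref{ss:static}. The letters $c,C$ denote positive finite constants, which may depend on the parameters and on the initial condition and may change from line to line.

\subsection{Exploration process}

The \emph{noise} consists of the following independent objects: on every bond, Poisson clocks of rates $a$ and $b$, called its $a$-clock and its $b$-clock; a reaction clock of rate $\lambda$, if $\lambda<\infty$; and Bernoulli variables $\beta_0,\beta_1,\ldots$ of parameter $\rho$, called coins.

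The exploration process takes values in $\{X,Y,\emptyset,?\}^{\ze}$. A site is \emph{hidden} if it holds the symbol $?$, and \emph{known} otherwise. Initially the sites $x\le0$ are as in $\eta_0$ and the sites $x\ge1$ are hidden. With $r$ the current front, the rules are as follows.
\begin{enumerate}
\item If $x\le r$ and the $a$-clock of $\{x,x+1\}$ rings, the two contents are exchanged, unless they are $X$ and $Y$. In the latter case the ring is \emph{blocked}.
\item If $x>r$ and the $b$-clock of $\{x,x+1\}$ rings, the two contents are exchanged.
\item If the reaction clock rings and $r+1$ holds a $Y$, this $Y$ becomes an $X$.
\item As soon as $r+1$ is hidden, it is \emph{revealed}. It receives a $Y$ if the next unused coin is $1$, and $\emptyset$ otherwise.
\item If $\lambda=\infty$, a $Y$ at $r+1$ becomes an $X$ at once.
\end{enumerate}
All other rings are ignored. Rules (4) and (5) take no time, so several moves may be made in succession at one instant. The state at time $t$ is the state after all of them.

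In the original process, the initial content of a site $x\ge1$ is only transported until it first sits at $r+1$. The contents not yet examined are therefore i.i.d.\ Bernoulli given the past. Consequently the exploration process gives the law of $(r_t,p_t)_{t\ge0}$, and filling its hidden sites independently gives the law of $\eta_t$.

Let $N_t$ be the number of reveals up to time $t$. After time $0$, a reveal can be set off only by the $a$-clock of $\{r,r+1\}$, the $b$-clock of $\{r+1,r+2\}$ or the reaction clock. A succession of reveals ends at the latest with the first coin equal to $0$. So $N_t$ is dominated by a geometric variable plus a compound Poisson process with geometric jumps. In particular the process is well defined, and for some $\varepsilon_0>0$,
\begin{equation}\label{upper}
\PP[N_{\varepsilon_0n}>n]\le Ce^{-cn}.
\end{equation}

Number the symbols $?$ from left to right by $0,1,2,\ldots$, and keep them in this order. Until it is revealed, symbol $m$ is located at $m+1$ minus the number of known sites to its right. We call \emph{step $m$} the moment at which symbol $m$ is about to be revealed. Let $\tau_m$ be the time of step $m$, and $K_m\ge0$ the number of known sites then to the right of symbol $m$. Let $\F_m$ be the $\sigma$-algebra generated by the clocks up to time $\tau_m$ and by $\beta_0,\ldots,\beta_{m-1}$. Then
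\begin{equation}\label{position}
r=m-K_m\ \text{ at step }m,\qquad r\le m-1\ \text{ before step }m,\qquad r_t<N_t .
\end{equation}

The $a$-clocks of all bonds, used without any restriction, define a stirring process. Each of its paths is a simple random walk which jumps to each side at rate $a$. Let $S_t$ be the rightmost position at time $t$ of the paths started in $(-\infty,0]$.

\subsection{Regeneration times}

Consider first an initial condition with $r_0=0$. Put a \emph{mark} on the content of every site $x<0$, and let the marks follow the exchanges, including exchanges of equal symbols. Define
$$D:=\inf\{t\ge0:\text{the $a$-clock of $\{r-1,r\}$ rings at time $t$ while $r-1$ is marked}\}.$$
Before time $D$ all marks are strictly to the left of the front. They follow stirring paths, and so lie in $(-\infty,S_t]$. Up to time $D$, the front, the positions of the marks and the contents of the unmarked sites do not depend on the marked contents. Thus $D$ is a function of the noise alone, and so are all these quantities on $\{D=\infty\}$. The \emph{full} initial condition is the one with an $X$ at every site $x\le0$.

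Now take any admissible initial condition. An index $m$ is \emph{fresh} if $K_m=0$. At a fresh step $m$ the front is at $m$ for the first time, and all sites to its right are hidden. Let $\omega_m$ be the noise shifted by $\tau_m$ in time, by $m$ in space and by $m$ in the index of the coins. By the strong Markov property, $\omega_m$ is independent of $\F_m$ and has the original law. For fresh $m$ put $D_m:=D(\omega_m)$. If $D_m<\infty$, we say that $m$ \emph{fails} at time $\tau_m+D_m$.

Let $\kappa_1<\kappa_2<\cdots$ be the fresh indices $m\ge1$ with $D_m=\infty$. The \emph{regeneration times} are $T_i:=\tau_{\kappa_i}$. The following estimates are proved in section \ref{sec:est}.

\begin{proposition}\label{base}
\begin{itemize}
\item[(i)] For every admissible initial condition, all $\tau_m$ are finite and $\kappa_1<\infty$ a.s.
\item[(ii)] $\PP[D=\infty]>0$.
\item[(iii)] For a dense initial condition, $r_t-S_t\to\infty$ a.s.\ and
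$$\PP[\kappa_1+T_1>t]\le Ce^{-c\sqrt t}.$$
\end{itemize}
\end{proposition}

Let $\bP:=\PP[\,\cdot\,|D=\infty]$, a law on the noise. Under $\bP$ we always use the full initial condition. Let $\G_i$ be the $\sigma$-algebra generated by the events $B\cap\{\kappa_i=m\}$, with $m\ge1$ and $B\in\F_m$.

\begin{proposition}\label{renewal}
For every admissible initial condition and every $i\ge1$, $\kappa_i$ is a.s.\ finite, $\kappa_1,\ldots,\kappa_i$ are $\G_i$-measurable, and the conditional law of $\omega_{\kappa_i}$ given $\G_i$ is $\bP$.
\end{proposition}

\begin{proof}
Let $j<m$ be fresh. If $j$ has not failed before step $m$, its marks are then to the left of the front, so they are among the marks of $m$. Hence, on $\{D_m=\infty\}$, we have $D_j<\infty$ if and only if $j$ fails before step $m$. It follows that
$$\{\kappa_i=m\}=B_{i,m}\cap\{D(\omega_m)=\infty\},$$
where $B_{i,m}\in\F_m$ is the event that $m$ is fresh and that exactly $i-1$ fresh indices in $[1,m)$ have not failed before step $m$. Those indices are $\kappa_1,\ldots,\kappa_{i-1}$. For $B\in\F_m$ and a measurable set $H$ of noises,
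$$\PP[B,\kappa_i=m,\omega_m\in H]=\PP[B\cap B_{i,m}]\,\PP[H,D=\infty]=\PP[B,\kappa_i=m]\,\bP[H].$$
This gives the conditional law on $\{\kappa_i<\infty\}$. Finiteness follows by induction from Proposition \ref{base}(i), since $\kappa_{i+1}-\kappa_i$ is the index $\kappa_1$ computed from $\omega_{\kappa_i}$.
\end{proof}

Call the evolution between steps $\kappa_i$ and $\kappa_{i+1}$ the $i$-th \emph{block}. Under $\bP$ write $\kappa:=\kappa_1$ and $T:=T_1$. Let $\pi$ be the number of conversions before step $\kappa$, and $V$ the maximum of $|r|$ up to that step. By Proposition \ref{renewal}, the corresponding quantities for the blocks $i=1,2,\ldots$ are i.i.d.\ copies of $(\kappa,T,\pi,V)$. Clearly $\pi\le\kappa$ and $r\le\kappa$ up to step $\kappa$. Also $-r$ is at most the number of rings of the $a$-clock behind the front, and under $\PP$ these rings form a Poisson process of rate $a$. Proposition \ref{base} therefore gives
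\begin{equation}\label{blocktail}
\bP[\kappa+T+\pi+V>t]\le Ce^{-c\sqrt t}.
\end{equation}

\section{Proof of Theorems 1 and 2}\label{sec:proofs}

\subsection{Proof of Theorem 1}

We have $\bE T>0$, by \eqref{density} below. Put $v:=\bE\kappa/\bE T$. At step $\kappa_i$ the front is at $\kappa_i$ and every revealed $Y$ has been converted. The number of conversions is then $\beta_0+\cdots+\beta_{\kappa_i-1}$ plus a constant. The strong law of large numbers gives $\kappa_i/T_i\to v$ and $\bE\pi=\rho\,\bE\kappa$.

For $T_i\le t<T_{i+1}$, the quantities $r_t$, $R_t$ and $p_t$ differ from their values at step $\kappa_i$ by at most the copy of $V+\pi$ in block $i$. By \eqref{blocktail}, the maximum of $V+\pi+T$ over the first $n$ blocks is a.s.\ $o(\sqrt n)$. This proves (i).

The vector $\zeta:=(\kappa-vT,\pi-\rho vT)$ is centered and square integrable under $\bP$. Apply Donsker's theorem to its copies in the successive blocks, and compose with the number of blocks completed by time $t$, which is a.s.\ asymptotic to $t/\bE T$. The errors within a block and before $T_1$ are negligible, as above. This gives (ii), with
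\begin{equation}\label{sigma}
\Sigma=\bE[\zeta^{\top}\zeta]/\bE T .
\end{equation}
We show in section \ref{sec:nondeg} that $\Sigma$ is positive definite.

\subsection{Proof of Theorem 2}

Let $\Xi_t$ be the pair formed by $R_t-r_t$ and the exploration state seen from $r_t$. Let $\Xi^\ell_t$ be the same pair with the state restricted to $[-\ell,\infty)$. Only finitely many sites to the right of the front are known, so $\Xi_t^\ell$ takes countably many values.

Let $O_s:=\min\{T_i-s:T_i>s\}$. We use the following form of the renewal theorem \cite[Chapter 10]{th}. If the increments of a delayed renewal process have a finite mean and a nonzero absolutely continuous component, then the law of $O_s$ converges in total variation as $s\to\infty$, to a limit which does not depend on the delay. These hypotheses hold by \eqref{blocktail} and \eqref{density}. Blocks of duration zero can be discarded without changing $O_s$.

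Let $|g|\le1$ and put
$$\bar g(s):=\bE g(\Xi^\ell_s),\qquad e(s):=\bP[r_{s'}-S_{s'}\le\ell\text{ for some }s'\ge s].$$
By Proposition \ref{base}(iii), $e(s)\to0$. Fix $h>0$, let $t>h$, and apply Proposition \ref{renewal} at the first $i$ with $T_i>t-h$. If none of the marks of $\kappa_i$ lies in $[r_t-\ell,\infty)$ at time $t$, then $\Xi^\ell_t$ is the same as if the process had been restarted from the full initial condition at step $\kappa_i$. Hence
$$\Big|\EE g(\Xi^\ell_t)-\EE\big[\bar g(h-O_{t-h});\,O_{t-h}\le h/2\big]\Big|\le\PP[O_{t-h}>h/2]+2e(h/2).$$
Let $t\to\infty$ and then $h\to\infty$. The bound is uniform in $g$, so the law of $\Xi^\ell_t$ converges in total variation, to a limit independent of the initial condition. These limits are consistent in $\ell$ and define a law $\nu$. Filling the hidden sites gives both convergence statements, and defines $\mu_\infty$.

To prove invariance, fix $s>0$ and a bounded function $g$ of $\Xi^\ell$. Consider the event that, during $[0,s]$, the front stays to the right of $-k/4$ and some bond in $[-k,-k/2]$ has no ring of its $a$-clock. Its probability tends to $1$ as $k\to\infty$, uniformly in the starting state seen from the front. On this event, for large $k$, $\Xi^\ell_s$ is determined by $\Xi_0^k$ and the noise. So, if $P_s$ is the semigroup of $\Xi$, then $P_sg$ is a uniform limit of functions of $\Xi^k$. Therefore
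$$\nu(P_sg)=\lim_{t\to\infty}\EE g(\Xi^\ell_{t+s})=\nu(g).$$
Thus $\nu$ is invariant, and so is $\mu_\infty$. Under $\nu$ there is a rightmost known site, so $\mu_\infty$ is a mixture of admissible initial conditions seen from their fronts. By bounded convergence, the process started from any such mixture converges to $\mu_\infty$. This gives uniqueness.

\section{Estimates for the regeneration times}\label{sec:est}

\subsection{Two preliminary facts}

We follow an $X$ particle through all exchanges, including those with other $X$ particles. The only rings of adjacent $a$-clocks which do not move it are blocked rings, and these would have moved it to the right. Hence
\begin{equation}\label{walk}
\text{its position plus the number of times it has been blocked}
\end{equation}
is a simple random walk which jumps to each side at rate $a$.

\begin{lemma}\label{lil}
Almost surely $\limsup_{t\to\infty}N_t/\sqrt t=\infty$. In particular all $\tau_m$ are finite.
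\end{lemma}

\begin{proof}
Let $B_t$ be the number of blocked rings up to time $t$. If $\lambda=\infty$, then $B_t=0$. Otherwise $B_t$ and $p_t$ have compensators $aI_t$ and $\lambda I_t$, where $I_t$ is the time spent with a $Y$ at $r+1$. So a.s.\ $B_t\le(2a/\lambda)p_t+O(1)$. Also $p_t\le N_t+O(1)$ and $r_t<N_t$. The walk \eqref{walk} of an initial $X$ particle is therefore at most $CN_t+O(1)$. The law of the iterated logarithm concludes the proof.
\end{proof}

Second, we use the following Chernoff bound. Let $(\mathcal H_i)$ be a filtration and $G_i\in\mathcal H_i$. Let $\xi_i\in\{0,1\}$ be $\mathcal H_{i+1}$-measurable, with $\PP[\xi_i=1|\mathcal H_i]\ge q$ on $G_i$. Then, for sums over any fixed range,
\begin{equation}\label{chernoff}
\PP\Big[\sum_i1(G_i)\ge k,\ \sum_i1(G_i)\xi_i<qk/2\Big]\le e^{-qk/8}.
\end{equation}

Here is the main example. If $\lambda=\infty$, put $\xi_m:=\beta_m$ and $q:=\rho$. If $\lambda<\infty$, put $q:=\rho\lambda/(\lambda+a+b)$. In this case let $\xi_m$ be the indicator that $\beta_m=1$ and that, after step $m$, the reaction clock rings before both the $a$-clock of $\{r-1,r\}$ and the $b$-clock of $\{r+1,r+2\}$. In both cases $\xi_m$ is $\F_{m+1}$-measurable and $\PP[\xi_m=1|\F_m]=q$. If $\xi_m=1$, an $X$ particle is created at the site $m+1-K_m$ between steps $m$ and $m+1$.

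\subsection{The area ahead of the front}

Let $A_t$ be the sum over $m\ge0$ of the displacement to the left of symbol $m$ at time $t\wedge\tau_m$. All the terms are nonnegative, and
\begin{equation}\label{KA}
\sum_{m<N_t}K_m\le A_t .
\end{equation}

\begin{lemma}\label{area}
For every integer $n\ge1$,
$$\PP[A_t>(b+1)(t+n)\text{ for some }t\ge0]\le Ce^{-c\sqrt n}.$$
This also holds if $a=0$.
\end{lemma}

\begin{proof}
Whenever time elapses, $r+1$ is known. Every bond which touches a hidden site is then governed by its $b$-clock. Suppose that $j$ bonds have a hidden left end and a known right end. Then exactly $j+1$ bonds have a known left end and a hidden right end. A ring on a bond of the first kind lowers $A$ by one, a ring on a bond of the second kind raises it by one, and nothing else changes $A$. Hence $A_t-bt$ is a local martingale with jumps $\pm1$ and total jump rate $b(2j+1)$.

The symbols at the $j$ bonds of the first kind have at least $1,2,\ldots,j$ known sites to their right, so $j\le\sqrt{2A_t}$. Until $A$ reaches $(b+1)n$, the jump rate is thus at most $C\sqrt n$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the process
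$$\exp\{\theta(A_t-bt)-C\theta^2\sqrt n\,t\},\qquad 0<\theta\le1,$$
stopped at that time, is a supermartingale. Taking $\theta=c/\sqrt n$ with $c$ small gives
$$\PP\Big[\sup_{t\le n}A_t\ge(b+1)n\Big]\le e^{-\theta n+C\theta^2n^{3/2}}\le e^{-c\sqrt n/2}.$$
Sum this bound over the integers $n'\ge n$, and for a given $t$ use $n'=\max(n,\lceil t\rceil)\le t+n$.
\end{proof}

\subsection{Crossing a depleted zone}

Fix
$$\delta:=\frac1{64(b+1)} .$$
For integers $n\ge L\ge1$, let $U(n,L)\in\F_{n+L}$ be the event that
$$\#\{m\in[n-L,n):K_m\le L\}\ge L/2,\qquad\tau_n-\tau_{n-L}\le4\delta L^2,\qquad\tau_{n+L}-\tau_n>\delta L^2 .$$

\begin{lemma}\label{push}
\begin{itemize}
\item[(i)] There are $c_0>0$ and a power of two $L_0$ such that for $n\ge L\ge L_0$,
$$\PP[U(n,L)\,|\,\F_{n-L}]\le e^{-c_0L}.$$
\item[(ii)] For a dense initial condition, $\PP[\tau_L>\delta L^2]\le Ce^{-cL}$.
\end{itemize}
\end{lemma}

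\begin{proof}
(i) Let $M\ge1$ be a constant to be chosen, $\theta:=M/L$ and $\gamma:=a\theta^2/2$. Take $L$ so large that $\theta\le\min(1,\lambda/(4a))$. Start the process at step $n-L$, measure the time $s$ from there, and stop at step $n+L$. Put
$$f(x,s):=\tfrac18e^{\theta(x-n-L)-\gamma s},\qquad
\Phi_s:=\sum_{x\text{ holds }X}f(x,s)-\frac12\sum_{(y,s')}f(y,s').$$
The last sum runs over the sites and times of the conversions made since the start. By \eqref{position}, $f\le1/8$ at all the sites involved.

We claim that $e^{-\Phi}$ is a supermartingale. Reveals do not change $\Phi$, and conversions under rule (5) increase it. Let $I$ be the indicator that $r+1$ holds a $Y$. Whenever time elapses, the drift of $e^{-\Phi}$ divided by $e^{-\Phi}$ is
$$\gamma\sum_xf(x)+a\sum_{x,y}\big(e^{-(f(y)-f(x))}-1\big)+\lambda I\big(e^{-f(r+1)/2}-1\big).$$
Here $x$ runs over the $X$ particles and $y$ over the empty neighbors of $x$. If $\lambda=\infty$, then $I=0$ and the last term is absent. The contributions of adjacent pairs of $X$ particles cancel in the discrete Laplacian, so
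\begin{align*}
\sum_{x,y}(f(y)-f(x))&=2(\cosh\theta-1)\sum_xf(x)-I\,(f(r+1)-f(r))\\
&\ge\theta^2\sum_xf(x)-\theta If(r+1).
\end{align*}
Moreover,
$$\sum_{x,y}(f(y)-f(x))^2\le4\theta^2\sum_xf(x)^2\le\frac{\theta^2}2\sum_xf(x).$$
Use $e^{-z}-1\le-z+z^2$ for $|z|\le1$, and $e^{-z/2}-1\le-z/4$ for $0\le z\le1$. The drift is at most
$$\Big(\gamma-\frac{a\theta^2}2\Big)\sum_xf(x)+\Big(a\theta-\frac\lambda4\Big)If(r+1)\le0,$$
which proves the claim.

Suppose that $U(n,L)$ occurs, and put $s_0:=\tau_n-\tau_{n-L}$. By \eqref{chernoff}, outside an event of conditional probability $e^{-qL/16}$, at least $qL/4$ indices $m\in[n-L,n)$ have $K_m\le L$ and $\xi_m=1$. Each of them gives a conversion by time $s_0$, at a site to the right of $n-2L$. At time $s_1:=s_0+\delta L^2$ step $n+L$ has not been reached. The first sum in $\Phi_{s_1}$ is therefore at most $e^{-\gamma s_1}/(4\theta)$, and
$$-\Phi_{s_1}\ge Le^{-\gamma s_0}\Big(\frac q{64}e^{-3M}-\frac1{4M}e^{-a\delta M^2/2}\Big).$$
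Choose $M$ so that the bracket is positive. As $\gamma s_0\le2a\delta M^2$, we obtain $-\Phi_{s_1}\ge cL$. Since $\Phi_0\ge0$, the maximal inequality bounds the conditional probability of this by $e^{-cL}$. Part (i) follows for $L_0$ large enough.

(ii) Use the same supermartingale with $n=0$, started at time $0$. There is $d>0$ such that $\Phi_0\ge dLe^{-2M}$ for all large $L$. On $\{\tau_L>\delta L^2\}$ we have $\Phi_{\delta L^2}\le Le^{-a\delta M^2/2}/(4M)$. For $M$ large this gives $\Phi_0-\Phi_{\delta L^2}\ge cL$, an event of probability at most $e^{-cL}$.
\end{proof}

\subsection{Linear growth}

A \emph{scale} is a power of two $L\ge L_0$. Let $\Lambda$ be the supremum of the scales $L$ with $\tau_L>\delta L^2$, or $0$ if there is none.

\begin{lemma}\label{start}
For every admissible initial condition, $\Lambda<\infty$ a.s. For a dense one, $\PP[\Lambda\ge L]\le Ce^{-cL}$.
\end{lemma}

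\begin{proof}
The second statement follows from Lemma \ref{push}(ii). For the first, Lemmas \ref{area} and \ref{push}(i) and the Borel--Cantelli lemma show that a.s.\ $U(L,L)$ fails for all large scales, and that $A_t\le(b+1)(t+n_0)$ for all $t$ and some random $n_0$.

Let $L$ be a large scale with $\tau_L\le\delta L^2$. By \eqref{KA},
$$\sum_{m<L}K_m\le L^2/64+(b+1)n_0\le L^2/2,$$
so at least half of the indices $m<L$ have $K_m\le L$. Since $U(L,L)$ fails, $\tau_{2L}\le2\delta L^2\le\delta(2L)^2$. By induction, $\tau_{L'}\le\delta L'^2$ for every larger scale $L'$. Finally, Lemma \ref{lil} shows that $\liminf\tau_L/L^2=0$ along the scales, so the induction can be started.
\end{proof}

We say that events $(E_n)_{n\ge1}$ are \emph{likely} if, for some $c$ and $C$,
$$\PP[E_n^c,\ \Lambda^2\le cn]\le Ce^{-c\sqrt n}.$$
This property is preserved by finite intersections and by linear changes of $n$. By Lemma \ref{start}, likely events a.s.\ hold for all large $n$. For a dense initial condition they satisfy $\PP[E_n^c]\le Ce^{-c\sqrt n}$.

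\begin{lemma}\label{linear}
There is a constant $C_1$ such that the events $\{\tau_n\le C_1n\}$ are likely.
\end{lemma}

\begin{proof}
It is enough to consider a large power of two $n$, and to work on $\{\Lambda^2\le n\}$. For a scale $L\le n$, divide $[0,n)$ into the intervals $[jL,(j+1)L)$. The \emph{duration} of such an interval is $\tau_{(j+1)L}-\tau_{jL}$ if $j\ge1$, and $\tau_L$ if $j=0$. The interval is \emph{slow} if its duration exceeds $\delta L^2$. Let $\sigma_L$ be the number of slow intervals of length $L$, and put $W:=\sum_LL^2\sigma_L$.

The interval $[0,n)$ is not slow, because $\Lambda<n$. A maximal slow interval of length $L$ thus has a dyadic parent which is not slow, and so its duration is at most $4\delta L^2$. The rest of $[0,n)$ consists of intervals of length $L_0$ which are not slow. Hence
\begin{equation}\label{tauW}
\tau_n\le\delta L_0n+4\delta W .
\end{equation}

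Let $k_L:=\#\{m<n:K_m>L\}$, and let $u_L$ be the number of $j\in[1,n/L)$ for which $U(jL,L)$ occurs. Consider a slow interval with $j\ge1$ and its left neighbor of the same length. At least one of three things happens:
\begin{itemize}
\item more than half of the indices $m$ of the neighbor have $K_m>L$;
\item the duration of the neighbor exceeds $4\delta L^2$, so that its parent is slow;
\item $U(jL,L)$ occurs.
\end{itemize}
Therefore, for $L<n$,
$$\sigma_L\le1(L\le\Lambda)+2k_L/L+2\sigma_{2L}+u_L .$$
Multiply by $L^2$ and sum over the scales. The third term contributes at most $W/2$, and $\sum_LLk_L\le2\sum_{m<n}K_m$. This yields
\begin{equation}\label{Wbound}
W\le\frac83\Lambda^2+8\sum_{m<n}K_m+2\sum_LL^2u_L .
\end{equation}

We now bound the last sum. By Lemma \ref{push}(i), $u_L=0$ for all scales $L>\sqrt n$ outside an event of probability $Ce^{-c\sqrt n}$. For $L\le\sqrt n$, let $u'$ be the contribution to $u_L$ of the $j$ of a given parity. Successive conditioning gives
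$$\EE e^{c_0Lu'/2}\le(1+e^{-c_0L/2})^n\le\exp\{ne^{-c_0L/2}\}.$$
So, with probability at least $1-e^{-c_0\sqrt n/2}$,
$$L^2u'\le(2/c_0)\,nLe^{-c_0L/2}+L\sqrt n .$$
Summing over both parities and the scales $L\le\sqrt n$, we find that $\sum_LL^2u_L\le Cn$ outside an event of probability $Ce^{-c\sqrt n}$.

Outside another such event, $\sum_{m<n}K_m\le(b+1)(\tau_n+n)$, by \eqref{KA} and Lemma \ref{area}. Now \eqref{tauW} and \eqref{Wbound} give
$$\tau_n\le Cn+32\delta(b+1)\tau_n=Cn+\tau_n/2 .$$
Since $\tau_n<\infty$, the lemma follows.
\end{proof}

\subsection{Fresh indices and the position of the front}

Given an integer $J\ge1$, call $m$ \emph{good} if $K_m\le J$ and all sites to the right of $m+J$ are hidden at step $m$. This event belongs to $\F_m$.

\begin{lemma}\label{good}
For $J$ large enough, it is likely that at least $n/2$ indices in $[0,n)$ are good.
\end{lemma}

\begin{proof}
Fix $0<\theta\le1$ with $16b\theta C_1\le1$, and then $J$ with $2e^{-\theta J}\le\theta/2$. Let $Z$ be the sum of $e^{\theta x}$ over the known sites $x$. Its initial value is $Z_0=e^\theta/(e^\theta-1)$.

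Between reveals, the set of known sites evolves by stirring at rate $b$, so $Z$ has drift $\gamma'Z$ with $\gamma':=2b(\cosh\theta-1)\le2b\theta^2$. Let $\Pi$ be the product of the factors by which the reveals made so far have multiplied $Z$. Then $e^{-\gamma't}Z/\Pi$ is a nonnegative local martingale, which reveals leave unchanged. With probability at least $1-e^{-\theta n/8}$ it never exceeds $Z_0e^{\theta n/8}$.

At step $m$, the set of known sites is obtained from $(-\infty,m]$ by moving finitely many points to the right. Hence $Z\ge e^{\theta m}Z_0$, and the factor for this reveal is
$$1+\frac{e^{\theta(m+1-K_m)}}Z\le1+(e^\theta-1)e^{-\theta K_m}\le e^\theta .$$
If $m$ is not good, then either $K_m>J$ or $Z\ge e^{\theta(m+J+1)}$. In both cases the factor is at most $1+2e^{-\theta J}\le e^{\theta/2}$.

Let $n'$ be the number of indices in $[0,n)$ which are not good. Comparing the upper and lower bounds on $Z$ at step $n$ gives
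$$\theta n\le\theta n/8+2b\theta^2\tau_n+\theta n-\theta n'/2 .$$
If $\tau_n\le C_1n$, this implies $n'\le n/4+4b\theta C_1n\le n/2$. Now apply Lemma \ref{linear}.
\end{proof}

\begin{lemma}\label{fresh}
There are $c_1,\alpha>0$ for which the following events are likely.
\begin{itemize}
\item[(i)] At least $c_1n$ indices in $[1,n]$ are fresh.
\item[(ii)] $r_s\ge\alpha s$ for all $s\in[n,2n]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $m$ be good, so that the front is in $[m-J,m]$ at step $m$. Suppose that the front reaches $m+J$ before any ring of the $a$-clock behind it, and before any ring of the $b$-clocks of the bonds $\{x,x+1\}$ with $m-J<x\le m+J$. All sites to the right of $m+J$ are then still hidden, so $m+J$ is fresh. The front has at most $2J$ moves to make, and it always moves to the right at rate at least $a':=\min(a,\lambda)$. Therefore, for good $m$,
$$\PP[K_{m+J}=0\,|\,\F_m]\ge\Big(\frac{a'}{a'+a+2Jb}\Big)^{2J}.$$
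By Lemma \ref{good}, it is likely that some residue class modulo $J$ contains at least $n/(2J)$ good indices in $[0,n)$. Applying \eqref{chernoff} along each class proves (i).

(ii) Put $n_1:=\lfloor n/C_1\rfloor$ and $k:=\lceil100aC_1\rceil$, and let $n$ be large. It is likely that $\tau_{n_1}\le n$ and that at least $n_1/5$ indices in $[n_1/4,n_1)$ are good. By \eqref{chernoff} for the variables $\xi_m$, it is then likely that at least $k$ particles $X$ are created by time $n$ at sites to the right of $n_1/5$.

Follow the first $k$ particles created to the right of $n_1/5$. Outside an event of probability $Ce^{-cn}$, two things hold. First, none of their walks \eqref{walk} goes down by more than $n_1/20$ within time $2n$ of the creation. Second, the $a$-clock of $\{r,r+1\}$ rings at most $4an$ times in $[0,2n]$. One of the $k$ particles is then blocked at most $4an/k\le n_1/20$ times. It stays to the right of $n_1/10$ throughout $[n,2n]$, and hence so does the front.
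\end{proof}

\subsection{Proof of Proposition \ref{base}}

For a dense initial condition, Lemma \ref{fresh}(ii) gives
\begin{equation}\label{lower}
\PP[r_s<\alpha s\text{ for some }s\ge t]\le Ce^{-c\sqrt t}.
\end{equation}
Let $x+w_s$ be the stirring path started at $x\le0$, and let $\theta:=\min(1,\alpha/(8a))$. Then $\exp\{\theta w_s-\theta\alpha s/4\}$ is a supermartingale. The maximal inequality and a sum over $x$ give
\begin{equation}\label{stir}
\PP[S_s\ge\alpha s/2\text{ for some }s\ge t]\le\sum_{x\le0}e^{\theta x-\theta\alpha t/4}\le Ce^{-ct}.
\end{equation}
In particular $r_t-S_t\to\infty$ a.s.

The law of $D$ can be computed with the full initial condition, which is dense. If $D=s<\infty$, then $r_{s-}\le S_{s-}+1$. So \eqref{lower} and \eqref{stir} imply
\begin{equation}\label{Dtail}
\PP[t<D<\infty]\le Ce^{-c\sqrt t}.
\end{equation}

We next prove (ii), again with the full initial condition. Let $E_k\in\F_k$ be the event that $\xi_0=\cdots=\xi_{k-1}=1$ and that the $a$-clock of $\{-1,0\}$ does not ring before step $k$. It has positive probability. On $E_k$, there has been no failure before step $k$, the state at that step is a translate of the full one, and all marks are at distance at least $k+1$ from the front.

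Consider the process driven by $\omega_k$. Let $S'_s-k-1$ be the rightmost position of its stirring paths started in $(-\infty,-k-1]$, so that $S'$ has the law of $S$. A later failure requires
$$\sup_s(S'_s-\alpha s/2)+\sup_s(\alpha s/2-r_s)\ge k .$$
By \eqref{lower} and \eqref{stir} both suprema are a.s.\ finite, and their laws do not depend on $k$. Hence $\PP[D=\infty|E_k]>0$ for large $k$, which proves (ii).

On $\{D<\infty\}$ let $\chi:=N_D\ge1$. By \eqref{upper} and \eqref{Dtail}, $\PP[D<\infty,\chi>n]\le Ce^{-c\sqrt n}$. By (ii) and dominated convergence, there is $c_2>0$ with
$$\EE[e^{c_2\sqrt\chi};D<\infty]<1 .$$

Now take any admissible initial condition. Let $m_1$ be the first fresh index which is at least $1$. If $m_i$ fails, put $\chi_i:=\chi(\omega_{m_i})$ and let $m_{i+1}$ be the first fresh index which is at least $m_i+\chi_i$. Stop if $m_i$ does not fail, or if there is no such index. Step $m_{i+1}$ comes after the failure of $m_i$, so each $m_i$ is a stopping time for $(\F_m)$ and the previous failures are $\F_{m_i}$-measurable. Let $Q$ be the sum of the $\chi_i$ over the $m_i$ which fail. The strong Markov property and the subadditivity of the square root give
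$$\EE e^{c_2\sqrt Q}\le\sum_{j\ge0}\EE[e^{c_2\sqrt\chi};D<\infty]^j<\infty .$$

If $\kappa_1>n$, every fresh index in $[1,n]$ belongs to an interval $[m_i,m_i+\chi_i)$ with $m_i$ failing. There are then at most $Q$ such indices. By Lemmas \ref{fresh}(i) and \ref{linear}, the events $\{\kappa_1\le n,\ T_1\le C_1n\}$ are therefore likely. This proves (i) and (iii). \qed

\section{Non-degeneracy}\label{sec:nondeg}

Start from the full initial condition. Suppose that $\beta_0=0$ and that the $a$-clock of $\{0,1\}$ rings before both the $a$-clock of $\{-1,0\}$ and the $b$-clock of $\{1,2\}$. At that ring the front moves to $1$, the index $1$ is fresh, and the index $0$ has not failed. If moreover $D_1=\infty$, then $D=\infty$, as in the proof of Proposition \ref{renewal}. The event $\{D_1=\infty\}$ has conditional probability $\PP[D=\infty]$ given $\F_1$. Therefore
\begin{equation}\label{density}
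\bP[\kappa=1,\ \pi=0,\ T\in ds]\ge(1-\rho)\,a\,e^{-(2a+b)s}\,ds,\qquad s>0 .
\end{equation}

If the matrix \eqref{sigma} were singular, there would be $(x,y)\ne(0,0)$ such that $x(\kappa-vT)+y(\pi-\rho vT)=0$, $\bP$-a.s. By \eqref{density}, $x=(x+\rho y)vs$ for almost every $s>0$. This forces $x=y=0$, a contradiction. The proof of Theorem \ref{th1} is complete.

\section{Proof of Theorem 3}\label{sec:slow}

\subsection{Upper bound on the slowdown probability}

Let $z_1,z_2,\ldots$ be i.i.d.\ and nonnegative, with $\EE e^{c_3\sqrt{z_1}}<\infty$ for some $c_3>0$. For every $\varepsilon>0$,
\begin{equation}\label{weibull}
\PP\big[|z_1+\cdots+z_n-n\EE z_1|>\varepsilon n\big]\le Ce^{-c\sqrt n}.
\end{equation}
Indeed, deviations below the mean are exponentially unlikely. For those above it, truncate the variables at $n$, which costs $Cne^{-c_3\sqrt n}$. With $\theta:=c_3/(2\sqrt n)$ we have $\EE e^{\theta(z_1\wedge n)}\le1+\theta\EE z_1+C\theta^2$, and the exponential Markov inequality gives \eqref{weibull}.

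Since $u<v$, we can choose $h$ with $u/\bE\kappa<h<1/\bE T$. Put $i:=\lfloor ht\rfloor$. By \eqref{weibull}, \eqref{blocktail} and Proposition \ref{base}(iii), there is $\varepsilon>0$ such that $T_i\le t$ and $\kappa_i\ge(u+2\varepsilon)t$ outside an event of probability $Ce^{-c\sqrt t}$. By \eqref{upper} and \eqref{blocktail}, outside another such event, at most $Ct$ blocks have begun by time $t$, and in each of them the front stays within $\varepsilon t$ of its starting point. Then $r_t\ge(u+\varepsilon)t$, which proves the upper bound.

\subsection{Lower bound on the slowdown probability}

Here we fill all hidden sites at time $0$ and use the same clocks. Let $\ell:=\lceil\sqrt t\,\rceil\ge2$. Let $E$ be the event that $S_s<\ell$ for all $s\le t$. Let $E'$ be the event that every stirring path of the $b$-clocks which starts in $[1,\infty)$ and visits $(-\infty,\ell]$ by time $t$ starts at an empty site. These events are independent. On $E\cap E'$, up to time $t$, each species follows its own stirring paths and no $X$ is ever next to a $Y$. Thus $r_t<\ell$, and so $r_t\le ut$ if $t$ is large.

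The number of paths involved in $E'$ has mean at most $C\sqrt t$. Jensen's inequality gives $\PP[E']\ge(1-\rho)^{C\sqrt t}$.

To bound $\PP[E]$, let $\mathcal S$ be the set of the $2^{\ell-1}$ configurations $\varsigma\in\{0,1\}^{\ze}$ which equal $1$ on $(-\infty,0]$ and $0$ on $[\ell,\infty)$. Let $-H$ be the generator of the rate $a$ exclusion process killed on leaving $\mathcal S$. It is a symmetric matrix. With $\varphi_x:=\pi x/(2\ell)$, where $\pi$ now has its usual meaning, define
$$\psi(\varsigma):=\prod_{x=1}^{\ell-1}(\cos\varphi_x)^{\varsigma(x)}(\sin\varphi_x)^{1-\varsigma(x)} .$$
This is a unit vector for the counting measure, and
$$\langle\psi,H\psi\rangle=a\sum_{x=0}^{\ell-1}\big(\cos\varphi_x\sin\varphi_{x+1}-\sin\varphi_x\cos\varphi_{x+1}\big)^2\le\frac{a\pi^2}{4\ell}.$$
The terms $x=0$ and $x=\ell-1$ account for the killing. From any $\varsigma\in\mathcal S$, survival up to time $t$ implies $E$. The spectral theorem and Jensen's inequality, together with $0\le\psi\le1$, now give
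$$e^{-a\pi^2t/(4\ell)}\le\langle\psi,e^{-tH}\psi\rangle\le\PP[E]\sum_{\varsigma\in\mathcal S}\psi(\varsigma)\le2^{\ell/2}\,\PP[E].$$
Hence $\PP[E]\ge e^{-C\sqrt t}$, and part (i) is proved.

\subsection{Static $X$ particles}\label{ss:static}

Let $a=0$. No hole can then cross the front. At step $m$, all the holes revealed earlier are to the right of symbol $m$, so $K_m\ge\sum_{j<m}(1-\beta_j)$. If $N_t$ stays bounded there is nothing to prove, since $r_t<N_t$. Otherwise the strong law of large numbers, \eqref{KA} and Lemma \ref{area} show that a.s.
$$(1+o(1))\,\frac{1-\rho}2\,N_t^2\le A_t\le(b+1)t+O(1).$$
Since $r_t<N_t$, this proves part (ii). \qed

\end{document}
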